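# A short torus trick for configuration categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boavida de Brito and Weiss proved that, for $m-\ell\ge3$ and $m\ge5$, the space of locally flat embeddings $\mathbb R^\ell\to\mathbb R^m$ is equivalent to the space of derived maps between the configuration categories. We give a short proof. We show that a map of configuration categories is a coherent family of continuous maps between cartesian powers, each preserving equalities and inequalities of coordinates. Such a family lifts from a torus to its universal cover by path lifting. The lift is bounded because it is periodic, and Alexander's formula contracts it.

## 1. Introduction

For manifolds $L,N$ without boundary, let $\operatorname{emb}^t(L,N)$ be the space of locally flat embeddings. Let $\mathsf{con}(L)\to\mathsf{Fin}$ be the configuration category, and put
$$\operatorname{emb}^p(L,N)=\mathbb R\mathrm{map}_{\mathsf{Fin}}(\mathsf{con}(L),\mathsf{con}(N)).$$

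**Theorem 1** (Boavida de Brito–Weiss [BW2]). *If $m-\ell\ge3$ and $m\ge5$, the map*
$$\operatorname{emb}^t(\mathbb R^\ell,\mathbb R^m)\longrightarrow\operatorname{emb}^p(\mathbb R^\ell,\mathbb R^m)$$
*given by functoriality of configuration categories is a weak equivalence.*

By [BW1, Theorem 1.2], the target is the derived mapping space $\mathbb R\mathrm{map}(E_\ell,E_m)$ of little disks operads.

**Previous results.** The map was shown to be an isomorphism on $\pi_n$ for $n>\ell$ in [BW1], using Lashof's smoothing theory [La]; compare [Sa]. Salvatore and Turchin [ST] discuss the PL version, including $(\ell,m)=(1,4)$.

To my knowledge, the only previous proof of Theorem 1 is that of [BW2]. It truncates configuration categories by cardinality and passes to a colimit over finite self-covers of a torus. It then needs three technical theorems about metric bounds on derived maps:

- compact families can be deformed into bounded ones;
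- bounds can be controlled under lifting to covers;
- maps with sufficiently small bounds can be deformed to the inclusion.

It also relies on two companion papers, on covering spaces [BW3] and on finite presentations [BW4].

**What is new.** We give a point-set model for $\operatorname{emb}^p$ (Proposition 2) in which the torus trick takes two elementary lemmas (Lemmas 3 and 4). This replaces the three technical theorems and both companion papers. We need no truncation and no tower of covers, and we use no result of [BW2], [BW3] or [BW4].

**Credit.** The passage from a torus to Euclidean space by smoothing theory and constant sections follows [BW2, §2]. Lifting to the universal cover and applying the Alexander isotopy is Kirby's argument [Ki]. Our model is in the spirit of the Haefliger-style description of embedding calculus in [GKW]. Lemma 6 is an instance of the stratified homotopy hypothesis [AFR, DW, Wa]. We prove the case we need, by an induction on cones as in [AFR].

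## 2. Conventions and quoted results

Mapping spaces are simplicial sets whose $k$-simplices are continuous families over $\Delta^k$. Families in $\operatorname{emb}^t$ are locally flat as families. A superscript $s$ means smooth.

We use the following results, all of which predate [BW2]. Here $L$ and $N$ are smooth of dimensions $\ell$ and $m$, with $m-\ell\ge3$ and $m\ge5$.

**(A) Comparison with smooth embeddings.** If $L$ is closed or diffeomorphic to $\mathbb R^\ell$, the following squares are homotopy cartesian:
$$
\begin{array}{ccc}
\operatorname{emb}^s(L,N)&\to&\operatorname{emb}^t(L,N)\\
\downarrow&&\downarrow\\
\operatorname{imm}^s(L,N)&\to&\operatorname{imm}^t(L,N)
\end{array}
\qquad\qquad
\begin{array}{ccc}
\operatorname{emb}^s(L,N)&\to&\operatorname{emb}^p(L,N)\\
\downarrow&&\downarrow\\
\operatorname{imm}^s(L,N)&\to&\Gamma(L,N).
\end{array}
$$
The squares are natural for restriction to open subsets of $L$. Each lower corner is naturally equivalent to the space of sections of a fibration over $L$.

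For closed $L$, the left square is [La, Theorem A]. For $L\cong\mathbb R^\ell$, its vertical maps are equivalences by shrinking. The immersion spaces are section spaces by the theorems of Smale–Hirsch and Lees [Le]. The right square, including the section space $\Gamma$, is [BW1, Theorem 1.1 and §5]. It rests on the Goodwillie–Klein–Weiss convergence theorem.

**(B) Connectivity.** The space $\operatorname{emb}^p(\mathbb R^\ell,\mathbb R^m)\simeq\mathbb R\mathrm{map}(E_\ell,E_m)$ is $(m-\ell-1)$-connected [GW], so it is simply connected.

The space $\operatorname{emb}^t(\mathbb R^\ell,\mathbb R^m)$ is connected. Indeed, by local flatness and Kister's theorem [Ks], every component contains the restriction of a homeomorphism of $\mathbb R^m$. By [Ki], that homeomorphism is isotopic to the identity or to a reflection fixing $\mathbb R^\ell$.

**(C) Isotopy extension** [EK; BLR, Appendix I]. If $L\subset N$ is a compact submanifold without boundary, restriction from compactly supported homeomorphisms of $N$ to $\operatorname{emb}^t(L,N)$ is a Kan fibration.

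The proof in [BW2] also relies on the theorems quoted in (A) and (B).

We will use one elementary fact twice. For an open cover $(U_i)$ of a manifold $U$, write $U_\sigma=\bigcap_{i\in\sigma}U_i$, where $\sigma$ is finite and nonempty. A partition of unity shows that $\operatorname{hocolim}_\sigma U_\sigma\to U$ is a homotopy equivalence *over $U$* [Se, §4]. So for any continuous map $E\to U$, the spaces of sections satisfy
$$\operatorname{Sect}(U;E)\xrightarrow{\ \simeq\ }\operatorname{holim}_\sigma\operatorname{Sect}(U_\sigma;E).\tag{1}$$
Empty intersections may be omitted.

## 3. The model

For a map $a\colon I\to J$ in $\mathsf{Fin}$, write $a^*\colon N^J\to N^I$ for $x\mapsto x\circ a$. Let $A_a(L,N)$ be the space of continuous maps $g\colon L^J\to N^I$ such that
$$g(x)_i=g(x)_j\iff x_{a(i)}=x_{a(j)}\qquad\text{for all }x\in L^J,\ i,j\in I.\tag{$*$}$$

Let $\mathsf{Tw}$ be the twisted arrow category of $\mathsf{Fin}$. Its objects are the maps $a$, and a morphism $a\to a'$ is a factorisation $a'=cab$. The rule $g\mapsto b^*gc^*$ makes $a\mapsto A_a(L,N)$ a functor on $\mathsf{Tw}$. Define
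$$C(L,N)=\operatorname{holim}_{a\in\mathsf{Tw}}A_a(L,N).$$

An embedding $f\colon L\to N$ gives a strictly compatible family $f_a\in A_a(L,N)$, with $f_a(x)_i=f(x_{a(i)})$. This defines a map $\operatorname{emb}^t(L,N)\to C(L,N)$.

**Proposition 2.** *For all manifolds $L,N$ without boundary there is an equivalence $C(L,N)\simeq\operatorname{emb}^p(L,N)$ under $\operatorname{emb}^t(L,N)$, natural for open embeddings in both variables.*

We prove this in §5, which is independent of §4.

## 4. Proof of Theorem 1

For $\ell=0$ both spaces are contractible, so let $\ell\ge1$. Put
$$T=\mathbb R^\ell/\mathbb Z^\ell,\qquad M=\mathbb R^m/\mathbb Z^\ell=T\times\mathbb R^{m-\ell}.$$
We write $\pi$ for the covering projections and $\iota$ for all standard inclusions.

For $L\subset N$, let $F(L,N)$ be the homotopy fibre of $\operatorname{emb}^t(L,N)\to C(L,N)$ over $\iota$. By Proposition 2 and (B), the space $F(\mathbb R^\ell,\mathbb R^m)$ is connected, and it suffices to prove
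$$\pi_nF(\mathbb R^\ell,\mathbb R^m)=0\qquad(n\ge1).\tag{2}$$

We use the Bousfield–Kan formula for the homotopy limit. Let $K_a$ be the classifying space of $\mathsf{Tw}/a$, a contractible CW complex. A point of $F(L,N)$ is a locally flat embedding $f$ together with continuous maps
$$g_a\colon[0,1]\times K_a\times L^J\longrightarrow N^I.$$
These are natural in $a$ and satisfy $(*)$ at each point of $[0,1]\times K_a$. They equal $\iota_a$ at time $0$ and $f_a$ at time $1$. A $k$-simplex has a further parameter in $\Delta^k$, which we usually suppress.

### Lifting

**Lemma 3.** *For open $U\subset T$, with preimage $\tilde U\subset\mathbb R^\ell$, path lifting defines a based map*
$$F(U,M)\to F(\tilde U,\mathbb R^m),\qquad(f,g)\mapsto(\tilde f,\tilde g),$$
*natural in $U$. Each difference $\tilde g_a-\iota_a$ is $(\mathbb Z^\ell)^J$-periodic.*

*Proof.* Let
$$\tilde g_a\colon[0,1]\times K_a\times\tilde U^J\to(\mathbb R^m)^I$$
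be the unique lift of $g_a\circ\pi$ which equals $\iota_a$ at time $0$. Uniqueness gives naturality in $a$ and $U$. It also gives $\tilde g_a(x+v)=\tilde g_a(x)+\iota_a(v)$ for $v\in(\mathbb Z^\ell)^J$, which is the periodicity.

To check $(*)$, fix $x\in\tilde U^J$ and $i,j\in I$.

- If $\pi x_{a(i)}\ne\pi x_{a(j)}$, then $\tilde g_a(x)_i$ and $\tilde g_a(x)_j$ have different images in $M$, so they are different.
- If $\pi x_{a(i)}=\pi x_{a(j)}$, then $\tilde g_a(x)_i-\tilde g_a(x)_j$ lies in $\mathbb Z^\ell$ at all times. It is therefore always equal to its initial value $x_{a(i)}-x_{a(j)}$.

So $(*)$ holds in both cases.

At time $1$ the map $\tilde g_a$ covers $f_a$, so it does not depend on the point of the connected space $K_a$. Let $\tilde f$ be this time-$1$ map for $a=\mathrm{id}_{\{1\}}$. It is a $\mathbb Z^\ell$-equivariant lift of $f$. Hence it is the pullback of $f$ along $\mathbb R^m\to M$, and so a locally flat embedding.

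Finally, let $e_i\colon\{1\}\to I$ have image $i$. Naturality for the morphisms $a\to ae_i\leftarrow\mathrm{id}_{\{1\}}$ of $\mathsf{Tw}$ gives $\tilde g_a(x)_i=\tilde f(x_{a(i)})$ at time $1$. Thus $\tilde g_a$ ends at $\tilde f_a$. ∎

### The Alexander trick

**Lemma 4.** *The map $F(T,M)\to F(\mathbb R^\ell,\mathbb R^m)$ is based nullhomotopic on the base point component.*

*Proof.* For a map $\varphi$ between Euclidean spaces and $0<\lambda\le1$, put $\varphi^\lambda(x)=\lambda\varphi(x/\lambda)$. If $\varphi$ is at bounded distance from a linear map $\varphi^0$, then
$$\sup|\varphi^\lambda-\varphi^0|=\lambda\sup|\varphi-\varphi^0|.\tag{3}$$
We claim that $(\tilde f^\lambda,\tilde g^\lambda)$, extended by the base point at $\lambda=0$, is the required homotopy.

Scaling preserves $(*)$, naturality in $a$, the conditions at times $0$ and $1$, and the base point.

For each closed cell $e$ of $K_a$, periodicity makes $\tilde g_a-\iota_a$ a continuous function on the compact space $\Delta^k\times[0,1]\times e\times T^J$. It is therefore bounded, and (3) gives continuity at $\lambda=0$ over $e$. Continuity can be checked cell by cell, because the other factors are locally compact. In particular, the bounds need not be uniform in $a$ or $e$.

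It remains to see that $\tilde f^\lambda$ is a locally flat family, including at $\lambda=0$. We are in the base point component, so (C) gives $f=h\iota$. Here $h$ is a $\Delta^k$-family of homeomorphisms of $M$, isotopic to the identity and supported in one compact set. Choose the lift $\tilde h$ with $\tilde h\iota=\tilde f$.

This lift commutes with $\mathbb Z^\ell$, so $\tilde h-\mathrm{id}$ descends to $\Delta^k\times M$. It is locally constant where the $\mathbb R^{m-\ell}$-coordinate is large, and hence is bounded. Then $\tilde h^{-1}-\mathrm{id}$ is bounded too. By (3), the maps $\tilde h^\lambda$, with $\tilde h^0=\mathrm{id}$, form a continuous family of homeomorphisms over $\Delta^k\times[0,1]$. Since $\tilde f^\lambda=\tilde h^\lambda\iota$, the family $\tilde f^\lambda$ is locally flat. ∎

### Spreading a local class over the torus

Let $U_0=(-\frac18,\frac18)^\ell$, $B=(-\frac12,\frac12)^\ell$ and $B'=B\times\mathbb R^{m-\ell}$. Using $\pi$, we also regard $U_0$ and $B$ as open subsets of $T$, and $B'$ as an open subset of $M$. The inclusions induce a map
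$$j\colon F(B,B')\to F(U_0,M).$$

**Lemma 5.** *For $n\ge1$ and $\xi\in\pi_nF(B,B')$, the class $j_*\xi$ is the restriction of a class in $\pi_nF(T,M)$.*

*Proof.* Cover $T$ by finitely many translates of $U_0$, including $U_0$ itself. The nonempty intersections $U_\sigma$ are open boxes.

For $c\in\{t,p\}$, let $\Phi^c(U)$ be the homotopy fibre of $\operatorname{emb}^s(U,M)\to\operatorname{emb}^c(U,M)$ over $\iota$. By (A) and (1), the map $\Phi^c(T)\to\operatorname{holim}_\sigma\Phi^c(U_\sigma)$ is an equivalence. By Proposition 2, the homotopy fibre of $\Phi^t(U)\to\Phi^p(U)$ is naturally $\Omega F(U,M)$. Hence the first map in
$$F(T,M)\longrightarrow\operatorname{holim}_\sigma F(U_\sigma,M)\longrightarrow H:=\operatorname{holim}_\sigma\operatorname{Map}\bigl(U_\sigma,F(U_\sigma,M)\bigr)$$
is an isomorphism on $\pi_n$ for $n\ge1$. The second map is the inclusion of constant maps. It is an equivalence because each $U_\sigma$ is contractible.

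For $u\in U_\sigma$ we have $U_\sigma\subset u+B$. We can therefore conjugate $(f,g)\in F(B,B')$ by translation by $u$ and restrict to $U_\sigma$. Explicitly, we form
$$x\mapsto f(x-u)+u,\qquad x\mapsto g_a(x-u)+u,$$
where $u$ acts diagonally on cartesian powers. This gives based maps $F(B,B')\to\operatorname{Map}(U_\sigma,F(U_\sigma,M))$ which are strictly compatible as $\sigma$ varies. They define a map $\tau\colon F(B,B')\to H$.

Evaluation at $0\in U_0$ is a map $H\to F(U_0,M)$. Its composite with $\tau$ is $j$, and its composite with $F(T,M)\to H$ is restriction. So the class in $\pi_nF(T,M)$ corresponding to $\tau_*\xi$ restricts to $j_*\xi$. ∎

### Conclusion

Consider the commutative diagram
$$
\begin{array}{ccccc}
&&F(T,M)&\longrightarrow&F(\mathbb R^\ell,\mathbb R^m)\\
&&\downarrow&&\downarrow\\
F(B,B')&\xrightarrow{\ j\ }&F(U_0,M)&\longrightarrow&F(U_0,\mathbb R^m).
\end{array}
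$$
The vertical maps are restrictions. The lower right map lifts as in Lemma 3 and then restricts to $U_0\subset\tilde U_0$.

By Lemmas 4 and 5, the composite of the bottom row is zero on $\pi_n$ for $n\ge1$. By uniqueness of lifts, this composite is the map induced by the inclusions $U_0\subset B$ and $B'\subset\mathbb R^m$. These inclusions are isotopy equivalences, so the composite is a homotopy equivalence.

Hence $\pi_nF(U_0,\mathbb R^m)=0$ for $n\ge1$. Since $U_0\subset\mathbb R^\ell$ is also an isotopy equivalence, (2) follows. This proves Theorem 1. ∎

## 5. Proof of Proposition 2

### Exit paths

A *stratified space* is a continuous map $Y\to P$ to a finite poset, in which the upward closed sets are open. Its strata are the fibres $Y_p$. Let $\operatorname{Ex}Y\subset\operatorname{Sing}Y$ consist of the simplices for which the stratum containing the image of $(t_0,\dots,t_n)$ depends only on $\max\{i:t_i\ne0\}$.

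Call $Y$ *fibrant* if $\operatorname{Ex}Y$ is an $\infty$-category. In that case $\operatorname{Ex}Y\to P$ is a categorical fibration whose fibres are the Kan complexes $\operatorname{Sing}Y_p$. So a morphism is invertible exactly when it stays in one stratum.

We quote two general facts about a conically stratified space $Y$:

- $Y$ is fibrant [HA, Theorem A.6.4].
- For any open cover $(U_i)$ of $Y$, we have $\operatorname{Ex}Y\simeq\operatorname{colim}_\sigma\operatorname{Ex}U_\sigma$ in $\infty$-categories [HA, Theorem A.7.1].

Call a stratified manifold *locally linear* if it is locally isomorphic to a vector space stratified by a finite family of linear subspaces. Here two vectors lie in the same stratum when they belong to the same members of the family. Such a manifold is conically stratified. The unit sphere of such a vector space is again locally linear.

Let $X\to Q$ and $Y\to P$ be stratified spaces, with $Y$ fibrant, and let $\phi\colon Q\to P$ preserve order. Write $\operatorname{Map}_\phi(X,Y)$ for the space of continuous maps covering $\phi$. For a simplicial set $K$ over $Q$, write $\operatorname{Fun}_\phi(K,\operatorname{Ex}Y)$ for the Kan complex of simplicial maps covering $\phi$. Stratify $|K|$ by assigning to each open simplex the image of its last vertex. Then, by adjunction,
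$$\operatorname{Map}_\phi(|K|,Y)=\operatorname{Fun}_\phi(K,\operatorname{Ex}Y).\tag{4}$$

**Lemma 6.** *If $X$ is locally linear and $Y$ is fibrant, then*
$$\operatorname{Map}_\phi(X,Y)\to\operatorname{Fun}_\phi(\operatorname{Ex}X,\operatorname{Ex}Y)$$
*is an equivalence.*

*Proof.* We induct on $\dim X$, for all $Y$ and $\phi$ at once.

*Reduction to a cone.* Both sides are homotopy sheaves on $X$. For the left side this is (1), applied to $X\times_PY\to X$. For the right side it is the second fact above. Equivalences of homotopy sheaves on a manifold are detected on stalks [HTT, 7.2.3.6 and 7.2.1.17]. So we may assume that $X$ is a vector space stratified by linear subspaces.

Let $W$ be the orthogonal complement of the intersection of these subspaces. Both sides are invariant under stratum-preserving homotopy equivalences, so we may replace $X$ by the closed unit disk of $W$. If $W=0$, the claim is clear. Otherwise this disk is the cone
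$$CZ=([0,1]\times Z)/(\{0\}\times Z)$$
on the unit sphere $Z$, and its vertex $v$ is a stratum. Let $p\in P$ be the image of that stratum.

*Exit paths in the cone.* The cone is conically stratified. Radial paths give a natural transformation from the constant functor $v$ to the identity of $\operatorname{Ex}CZ$, whose component at $v$ is the identity. So $v$ is initial. No other object maps to $v$, and the other objects span $\operatorname{Ex}((0,1]\times Z)\simeq\operatorname{Ex}Z$. Thus $\operatorname{Ex}CZ$ is $\operatorname{Ex}Z$ with an initial object adjoined. By [HTT, 4.2.1.2], the radial map
$$(\Delta^1\times\operatorname{Ex}Z)/(\{0\}\times\operatorname{Ex}Z)\longrightarrow\operatorname{Ex}CZ\tag{5}$$
is a categorical equivalence.

*The inductive step.* Let $Y'$ be the space of paths $\gamma\colon[0,1]\to Y$ with $\gamma(0)\in Y_p$ and with $\gamma((0,1])$ contained in a single stratum. Stratify $Y'$ by the stratum of $\gamma(1)$. Then
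$$\operatorname{Ex}Y'=\operatorname{Sing}Y_p\times_{\operatorname{Ex}Y}\operatorname{Fun}(\Delta^1,\operatorname{Ex}Y),$$
so $Y'$ is fibrant. By (5), the map of the lemma for $CZ$ is equivalent to the map between the pullbacks of the rows of
$$
\begin{array}{ccccc}
\operatorname{Sing}Y_p&\to&\operatorname{Map}(Z,Y_p)&\leftarrow&\operatorname{Map}_\phi(Z,Y')\\
\|&&\downarrow&&\downarrow\\
\operatorname{Sing}Y_p&\to&\operatorname{Fun}(\operatorname{Ex}Z,\operatorname{Sing}Y_p)&\leftarrow&\operatorname{Fun}_\phi(\operatorname{Ex}Z,\operatorname{Ex}Y').
\end{array}
$$
The vertical maps are equivalences by induction. It remains to check that the two leftward arrows are Kan fibrations.

Cut $Z$ into convex spherical cells by finitely many hyperplanes, chosen so that each given subspace is an intersection of some of them. The barycentric subdivision is a simplicial set $K$ over $Q$ with $|K|\cong Z$ as stratified spaces.

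By (4), each leftward arrow restricts maps into $\operatorname{Ex}Y$ over $P$ along an inclusion $\{0\}\times S\subset\Delta^1\times S$. Here $S=K$ in the top row and $S=\operatorname{Ex}Z$ in the bottom row. Each arrow is therefore a categorical fibration between Kan complexes, and so a Kan fibration. ∎

### Configuration categories

Let $\Pi(I)$ be the poset of equivalence relations on $I$, with finer relations larger. Stratify $N^I$ over $\Pi(I)$ by recording which coordinates are equal. This stratification is locally linear. The map $a^*\colon N^J\to N^I$ covers the pullback of relations $a^*\colon\Pi(J)\to\Pi(I)$. Condition $(*)$ says exactly that
$$A_a(L,N)=\operatorname{Map}_{a^*}(L^J,N^I).\tag{6}$$

Apply the Grothendieck construction to the natural map $(\operatorname{Ex}N^I)^{\mathrm{op}}\to\Pi(I)^{\mathrm{op}}$. This gives a map
$$\rho\colon\mathcal E(N)\to\mathcal R$$
of cartesian fibrations over $\mathsf{Fin}$, which we may take to be a categorical fibration. An object of $\mathcal E(N)$ is a pair $(I,x)$ with $x\in N^I$. A morphism $(I,x)\to(J,y)$ is a map $a\colon I\to J$ together with an exit path from $y\circ a$ to $x$.

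The configuration category $\mathsf{con}(N)$ is the full subcategory on the pairs with $x$ injective. This is Andrade's particle model [An; BW1, §3.1]; the remark below compares the path conventions. Thus
$$\mathsf{con}(N)=\mathcal E(N)\times_{\mathcal R}\mathsf{Fin},$$
where $\mathsf{Fin}\subset\mathcal R$ is the full subcategory of discrete relations.

*Proof of Proposition 2.* We construct three equivalences
$$
\begin{aligned}
C(L,N)&\xrightarrow{\ \simeq\ }\operatorname{Nat}_{/\Pi}(\operatorname{Ex}L^\bullet,\operatorname{Ex}N^\bullet)\\
&\xrightarrow{\ \simeq\ }\operatorname{Map}_{/\mathcal R}(\mathcal E(L),\mathcal E(N))\\
&\xrightarrow{\ \simeq\ }\operatorname{Map}_{/\mathsf{Fin}}(\mathsf{con}(L),\mathsf{con}(N)).
\end{aligned}
$$
Here $\operatorname{Nat}_{/\Pi}$ is the space of natural transformations over $\Pi$ between functors $\mathsf{Fin}^{\mathrm{op}}\to\mathsf{Cat}_\infty$.

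*Step 1: apply $\operatorname{Ex}$.* A space of natural transformations is the homotopy limit of mapping spaces over the twisted arrow category [DK; GHN, Proposition 5.1]. Taking fibres over the given transformation to $\Pi$, we get
$$\operatorname{Nat}_{/\Pi}(\operatorname{Ex}L^\bullet,\operatorname{Ex}N^\bullet)\simeq\operatorname{holim}_{a\in\mathsf{Tw}}\operatorname{Fun}_{a^*}(\operatorname{Ex}L^J,\operatorname{Ex}N^I).$$
Under this identification, strict transformations enter through the map from the limit to the homotopy limit. Now (6) and Lemma 6 give the first equivalence.

*Step 2: apply the Grothendieck construction.* By straightening [HTT, §3.2], transformations over $\Pi$ are the same as functors over $\mathcal R$ that preserve morphisms cartesian over $\mathsf{Fin}$. A morphism of $\mathcal E(N)$ is cartesian exactly when its exit path is invertible, that is, stays in one stratum. This holds exactly when its image in $\mathcal R$ is cartesian. The same is true for $L$, so every functor over $\mathcal R$ preserves cartesian morphisms. This gives the second equivalence.

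These cartesian morphisms are also $\rho$-cartesian, by [HTT, 2.4.1.3].

*Step 3: restrict to injective configurations.* Factor $x\in L^I$ as a surjection $q\colon I\to\bar I$ followed by an injection $\bar x\colon\bar I\to L$. The map $q$ and the constant path give a cartesian morphism
$$u_x\colon(I,x)\to(\bar I,\bar x).$$

This morphism is initial among morphisms from $(I,x)$ to objects of $\mathsf{con}(L)$. Indeed, every exit simplex ending at $x$ lies in the closed union of strata $q^*L^{\bar I}\cong L^{\bar I}$. Moreover, if $y$ is injective and $y\circ a$ lies in $q^*L^{\bar I}$, then $a$ factors uniquely through $q$.

It follows that a functor $G\colon\mathcal E(L)\to\mathcal E(N)$ over $\mathcal R$ is a $\rho$-right Kan extension of its restriction to $\mathsf{con}(L)$ exactly when every $G(u_x)$ is $\rho$-cartesian. By Step 2 this always holds.

Conversely, every functor $G_0\colon\mathsf{con}(L)\to\mathcal E(N)$ over $\mathcal R$ has such an extension. If $G_0(\bar I,\bar x)=(\bar I,y)$, the required $\rho$-cartesian lift is $(I,y\circ q)\to(\bar I,y)$.

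By [HTT, 4.3.2.15], restriction is therefore an equivalence onto
$$\operatorname{Map}_{/\mathcal R}(\mathsf{con}(L),\mathcal E(N))=\operatorname{Map}_{/\mathsf{Fin}}(\mathsf{con}(L),\mathsf{con}(N)).$$

All three maps are natural in $L$ and $N$. Applied to a family of embeddings, they take exit paths in the cartesian powers, form the Grothendieck construction, and restrict to injective configurations. This is the definition of the functoriality of $\mathsf{con}$, so the equivalence is one under $\operatorname{emb}^t(L,N)$. ∎

**Remark (path conventions).** In [BW1] the particle model uses the nerve of the topological category of Moore exit paths in $X=N^I$, in place of $\operatorname{Ex}X$. The two agree naturally in $X$, as follows.

Write $\Delta^n=\{1\ge t_1\ge\dots\ge t_n\ge0\}$. Let $D_n$ be the space of maps $\Delta^n\to X$ whose stratum is a monotone function of $t$, topologised as a disjoint union according to the strata of the vertices. A string of Moore paths with lengths $r_i$ and concatenation $\gamma$ gives the element $t\mapsto\gamma(\sum r_it_i)$ of $D_n$.

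This simplicial map is a degreewise homotopy equivalence, with inverse given by restriction to the spine. Indeed, the retraction onto the spine that preserves $\sum t_i$ is linearly homotopic to the identity, through monotone maps fixing the vertices.

The complete Segal space $[n]\mapsto\operatorname{Fun}(\Delta^n,\operatorname{Ex}X)^{\simeq}$ also includes into $D_\bullet$. This inclusion is an isomorphism in degree $0$. It is an equivalence in degree $1$ by Miller's theorem that exit paths can be deformed to exit immediately [Mi, Theorem 4.9], as recalled in [BW1, §3.1]. By the Segal condition it is an equivalence in all degrees.

Finally, $\mathsf{con}(N)$ is fibrewise complete over $\mathsf{Fin}$. So $\mathbb R\mathrm{map}_{\mathsf{Fin}}$ computes the mapping space of $\infty$-categories over $\mathsf{Fin}$ [BW1, §2.2 and Appendix B].

## References

- **[AFR]** D. Ayala, J. Francis, N. Rozenblyum, *A stratified homotopy hypothesis*, J. Eur. Math. Soc. 21 (2019).
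- **[An]** R. Andrade, *From manifolds to invariants of $E_n$-algebras*, arXiv:1210.7909.
- **[BLR]** D. Burghelea, R. Lashof, M. Rothenberg, *Groups of automorphisms of manifolds*, Lecture Notes in Math. 473, Springer, 1975.
- **[BW1]** P. Boavida de Brito, M. Weiss, *Spaces of smooth embeddings and configuration categories*, J. Topol. 11 (2018); arXiv:1502.01640.
- **[BW2]** P. Boavida de Brito, M. Weiss, *The torus trick for configuration categories*, arXiv:2401.00799.
- **[BW3]** P. Boavida de Brito, M. Weiss, *The configuration category of a covering space*, arXiv:2312.17631.
- **[BW4]** P. Boavida de Brito, M. Weiss, *Presentations of configuration categories*, arXiv:2312.17632.
- **[DK]** W. Dwyer, D. Kan, *Function complexes for diagrams of simplicial sets*, Indag. Math. 45 (1983).
- **[DW]** S. Douteau, L. Waas, *From homotopy links to stratified homotopy theories*, arXiv:2112.02394.
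- **[EK]** R. Edwards, R. Kirby, *Deformations of spaces of imbeddings*, Ann. of Math. 93 (1971).
- **[GHN]** D. Gepner, R. Haugseng, T. Nikolaus, *Lax colimits and free fibrations in ∞-categories*, Doc. Math. 22 (2017).
- **[GKW]** T. Goodwillie, J. Klein, M. Weiss, *A Haefliger style description of the embedding calculus tower*, Topology 42 (2003).
- **[GW]** F. Göppl, M. Weiss, *A spectral sequence for spaces of maps between operads*, Algebr. Geom. Topol. 24 (2024); arXiv:1810.05589.
- **[HA]** J. Lurie, *Higher Algebra*, 2017.
- **[HTT]** J. Lurie, *Higher Topos Theory*, Ann. of Math. Studies 170, Princeton, 2009.
- **[Ki]** R. Kirby, *Stable homeomorphisms and the annulus conjecture*, Ann. of Math. 89 (1969).
- **[Ks]** J. Kister, *Microbundles are fibre bundles*, Ann. of Math. 80 (1964).
- **[La]** R. Lashof, *Embedding spaces*, Illinois J. Math. 20 (1976).
- **[Le]** J. Lees, *Immersions and surgeries of topological manifolds*, Bull. Amer. Math. Soc. 75 (1969).
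- **[Mi]** D. Miller, *Popaths and holinks*, J. Homotopy Relat. Struct. 4 (2009).
- **[Sa]** K. Sakai, *Deloopings of the spaces of long embeddings*, arXiv:1209.5043.
- **[Se]** G. Segal, *Classifying spaces and spectral sequences*, Publ. Math. IHÉS 34 (1968).
- **[ST]** P. Salvatore, V. Turchin, *On the smoothing theory delooping of disc diffeomorphism and embedding spaces*, arXiv:2407.14699.
- **[Wa]** L. Waas, *Presenting the topological stratified homotopy hypothesis*, arXiv:2403.07686.
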